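\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[geodesic checkerboard surfaces and right-angled knots]{totally geodesic checkerboard surfaces of arbitrary diagrams and right-angled knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a link diagram whose two checkerboard surfaces are totally geodesic must be alternating. Hence exactly three links, and no knot, have such a diagram in the plane, which answers a question of Adams. We then show that no alternating or toroidally alternating knot has a complement that decomposes into right-angled ideal polyhedra. This proves a conjecture of Champanerkar, Kofman and Purcell for these knots. Finally we construct infinitely many links with two totally geodesic checkerboard surfaces on the Heegaard torus of $S^3$.
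\end{abstract}

\maketitle

\section{Introduction}
The complement of a hyperbolic link in $S^3$ carries a complete hyperbolic metric of finite volume, and one would like to know which surfaces visible in a diagram are totally geodesic for it.
The first totally geodesic Seifert surfaces in knot complements were found by Adams and Schoenfeld \cite{AS}.
The examples in \cite{A08} include three alternating diagrams in which both checkerboard surfaces are totally geodesic. Their projections are the edge graphs of the octahedron, the cuboctahedron and the icosidodecahedron.
Gan shows that no other link has a reduced alternating diagram with this property \cite{Gan}, and Kaplan-Kelly obtains the corresponding classification for alternating links in thickened surfaces \cite{KK}.
Both papers assume that the diagram alternates.
They leave open the question of Adams whether some knot has a diagram, of any kind, with two totally geodesic checkerboard surfaces \cite{A19}.

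A related problem is the conjecture of Champanerkar, Kofman and Purcell that no hyperbolic knot complement decomposes into right-angled ideal polyhedra \cite[Conjecture 5.12]{CKP}.
They check it for knots with at most 11 crossings, and note that it holds for knots with no immersed totally geodesic surface.
Le and Palmer prove it for an infinite family of twist knots \cite{LP}.
For a general alternating knot, Gan excludes one decomposition, the one into the two checkerboard polyhedra \cite[Theorem 3.14]{Gan}.

In this article we first remove the hypotheses on the diagram from Gan's theorem.
We show that a cellular diagram on any closed surface in $S^3$ is alternating if both its checkerboard surfaces are totally geodesic.
So the three links above are the only links with such a diagram on $S^2$, and the answer to Adams' question is no (Theorem \ref{planar}).
No knot has such a diagram on a torus either (Proposition \ref{genus}).

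Next we remove the connection between the polyhedra and the diagram.
We prove that the complement of an alternating knot has no decomposition at all into right-angled ideal polyhedra.
The same holds for toroidally alternating knots, and hence for almost alternating knots, Montesinos knots and knots of Turaev genus one (Theorem \ref{notright} and Corollary \ref{classes}).
We do not prove the conjecture for all knots.
In general we show that a counterexample must contain either an embedded totally geodesic surface meeting the meridian at least three times, or two disjoint totally geodesic spanning surfaces (Proposition \ref{reduction}).

Finally we show that the finiteness in Theorem \ref{planar} fails in genus one.
Infinitely many links in $S^3$ have a cellular diagram on the Heegaard torus with two totally geodesic checkerboard surfaces (Theorem \ref{weave}).

Several of our tools come from earlier work.
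The role of bigons and triangles in the complement of a totally geodesic surface goes back to \cite{AS,A08}, and the grid of rectangles on the cusp is used in \cite{Gan}.
Our measurements of polygons are the labels of Thistlethwaite and Tsvietkova \cite{TT}.
The reduction modulo a prime in Proposition \ref{reduction} follows Reid \cite{Reid}.
Pairs of spanning surfaces are used to bound the length of the meridian in \cite{A06,BK}, and we adapt that idea to intersection numbers.

\subsection{Organization}
Section \ref{definitions} fixes terminology.
In Section \ref{proofs} we treat, in order, arbitrary diagrams, knot diagrams on surfaces of higher genus, right-angled knots, toroidally alternating knots, and the examples on the torus.

\section{definitions}\label{definitions}
For a hyperbolic link $L$ we write $S^3-L=\mathbb{H}^3/\Gamma$.
The \textit{exterior} $E$ is obtained by removing small horocusps.
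A \textit{cusp point} is a parabolic fixed point of $\Gamma$. It is the center of one horosphere covering $\partial E$.

\begin{Def}
A \textit{geodesic surface} is an embedded surface $S\subset S^3-L$ of finite area whose preimage in $\mathbb{H}^3$ is a union of disjoint planes, the \textit{planes of $S$}.
It may be disconnected or non-orientable.
We take the horocusps so small that a plane of $S$ meets a horosphere only if it passes through its center, and we identify $S$ with $S\cap E$.
A properly embedded surface in $E$ is \textit{totally geodesic} if it is properly isotopic to a geodesic surface.
\end{Def}
Two distinct planes of $S$ have at most one ideal point in common. The planes through a cusp point meet its horosphere in parallel lines, the \textit{lines of $S$}.

\begin{Def}
Let $F\subset S^3$ be a closed connected surface.
A link diagram $D$ on $F$ is \textit{cellular} if it has a crossing and its regions are open disks with a checkerboard coloring.
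A region with $n$ corners is an \textit{$n$-gon}.
An edge of $D$ is \textit{alternating} if it passes over at one end and under at the other, and $D$ is alternating if all its edges are.
The \textit{crossing arc} at a crossing is the vertical arc between the two strands.
The black regions, joined along the crossing arcs, form the \textit{checkerboard surface} $B$, and the white regions form $W$.
\end{Def}
Every diagram of a hyperbolic link on $S^2$ is cellular.
The surfaces $B$ and $W$ are connected.
Along an edge of $D$, each of $\partial B$ and $\partial W$ has a segment joining the same two endpoints of crossing arcs, and the two segments run on opposite sides of the strand.
An endpoint lies below the strand at an overpass and above it at an underpass. Therefore:
\begin{itemize}
\item[$(*)$] the two segments together form a meridian if the edge is alternating, and otherwise they are homotopic in $\partial E$ relative to their endpoints.
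\end{itemize}

\begin{Def}
Let $K$ be a knot with meridian $\mu$ and longitude $\lambda$.
If a surface $\Sigma\subset E$ has a single boundary curve, of class $r\mu+k\lambda$ with $k\neq0$, its \textit{slope} is $s(\Sigma)=r/k$.
It is a \textit{spanning surface} if it is connected and $k=\pm1$.
For a geodesic surface $S$, we write $m(S)$ for the geometric intersection number of $\partial S$ with $\mu$.
\end{Def}
If $D$ is a cellular alternating knot diagram with $c$ crossings, the $2c$ meridians in $(*)$ all have the same sign, so $|s(B)-s(W)|=2c$.
Since $\chi(B)+\chi(W)=\chi(F)-c$, we get
\begin{equation}\label{howie}
\chi(B)+\chi(W)+\tfrac12|s(B)-s(W)|=\chi(F).
\end{equation}
This quantity is the one studied by Howie \cite{Howie} and Kim \cite{Kim}.
A knot is \textit{toroidally alternating} if it has a cellular alternating diagram on a Heegaard torus of $S^3$ \cite{A94}.

\begin{Def}
A hyperbolic link is \textit{right-angled} if its complement, with the complete structure, is obtained by gluing in pairs the faces of finitely many convex ideal polyhedra all of whose dihedral angles are $\pi/2$.
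\end{Def}

\begin{Def}
Consider a convex ideal polygon with a horocycle at each vertex. The horocycles may overlap.
The \textit{corner} at a vertex is the arc of its horocycle between the two adjacent sides.
The \textit{label} of a side is $\delta=e^{-d}$, where $d$ is the signed distance between the horocycles at its ends.
\end{Def}
The cyclic sequence of corner lengths and labels determines the polygon and its horocycles up to isometry.
When the vertices are cusp points, we use the horocycles cut out by the horospheres.
For the purpose of measuring, we may expand all horospheres by the same distance, which multiplies all corner lengths by a common factor.

\subsection{checkerboard decomposition}\label{decomposition}
Let $D$ be a cellular alternating diagram of $L$ on $F$, such that a disk in $F$ whose boundary meets $D$ transversely twice contains no crossing.
Let $V_+$ and $V_-$ be the two sides of $F$ in $S^3$.
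Cutting $S^3-L$ along $B$ and $W$ gives $V_+$ and $V_-$, each with a copy of the graph of $D$ on its boundary and with the vertices removed.
Each face of $V_+$ is glued to the same face of $V_-$ after a rotation by one side, in one direction for black faces and in the other for white faces.
Four edges are identified to each crossing arc, and the faces around it are alternately black and white.
See \cite[Propositions 3.1 and 3.3]{HP}.

\section{proofs of the main results}\label{proofs}
\subsection{Removal of the alternating condition}

\begin{Th}\label{alternating}
Let $D$ be a cellular diagram of a hyperbolic link on a closed surface in $S^3$.
If both checkerboard surfaces of $D$ are totally geodesic, then $D$ is alternating and has no 1-gon or 2-gon.
\end{Th}
\begin{proof}
Let $B'$ and $W'$ be geodesic surfaces isotopic to $B$ and $W$. We do not assume that one isotopy works for both.
Lift the isotopy of $B$ to $\mathbb{H}^3$.
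Each component $\tilde B$ of the preimage of $B$ is simply connected and determines a plane of $B'$, and distinct components determine distinct planes.
The boundary lines of $\tilde B$ lie on distinct horospheres, whose centers are ideal points of that plane.
The lifted crossing arcs cut $\tilde B$ into lifted black regions, in the pattern of a tree.
Each lifted crossing arc $\gamma$ lies in exactly one component $\tilde B(\gamma)$.
The \textit{ends} of $\gamma$ are the centers of the horospheres that it joins.
The same remarks apply to $W$.

Fix a lift of a white $k$-gon.
Let $\gamma_1,\dots,\gamma_k$ be its crossing arcs in cyclic order, and let $\epsilon_j$ be the edge of $D$ between $\gamma_j$ and $\gamma_{j+1}$. We claim:
\begin{itemize}
\item[(a)] $\tilde B(\gamma_j)=\tilde B(\gamma_{j+1})$ if and only if $\epsilon_j$ is not alternating;
\item[(b)] some $\epsilon_j$ is alternating.
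\end{itemize}
For (a), follow the boundary of $\tilde B(\gamma_j)$ from $\gamma_j$ along $\epsilon_j$.
If $\epsilon_j$ is not alternating, we arrive at $\gamma_{j+1}$ by $(*)$.
If it is alternating, we arrive at $\mu\gamma_{j+1}$, where $\mu$ is a meridian preserving the horosphere.
Then $\tilde B(\gamma_j)=\mu\tilde B(\gamma_{j+1})$. This differs from $\tilde B(\gamma_{j+1})$, because $\mu$ moves the only boundary line of that component on the horosphere.

If (b) fails, the lifted segments of $\partial B$ along the $\epsilon_j$, together with the $\gamma_j$, form a loop in one component $\tilde B$.
The segments before and after $\gamma_j$ belong to the black regions on opposite sides of $\gamma_j$.
Since the $\gamma_j$ are distinct, we obtain a cycle in a tree, which is impossible.

For $k=1$, (a) contradicts (b). By symmetry there is no 1-gon of either color, so the trees have no leaves.
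Thus every lifted crossing arc cuts its component into two non-compact parts, and the $k$ boundary segments of a lifted $k$-gon lie on distinct boundary lines.
In other words, a lifted $k$-gon has $k$ distinct cusp points as vertices, and consecutive vertices are the ends of its crossing arcs.
For $k=2$, the planes of $\tilde B(\gamma_1)$ and $\tilde B(\gamma_2)$ would share two ideal points and so coincide, again contradicting (a) and (b).
Hence there is no 2-gon of either color.

Suppose some edge is not alternating. We may take it to be $\epsilon_1$ in a white $k$-gon as above.
Let $\Pi$ be the plane of $W'$ through the vertices of the lifted $k$-gon.
By (a), the three ends of $\gamma_1$ and $\gamma_2$ lie on one plane of $B'$, so $\Pi$ is also a plane of $B'$.
It contains both ends of every $\gamma_j$, and so it is the plane of every $\tilde B(\gamma_j)$.
By (a), no $\epsilon_j$ is alternating. This contradicts (b).
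\end{proof}

\begin{Th}\label{planar}
Let $D$ be any diagram on $S^2$ of a hyperbolic link $L$.
If both checkerboard surfaces of $D$ are totally geodesic, then $D$ is reduced and alternating, and $L$ is the alternating link of the octahedron, the cuboctahedron or the icosidodecahedron.
In particular, no diagram of a knot on $S^2$ has two totally geodesic checkerboard surfaces.
\end{Th}
\begin{proof}
By Theorem \ref{alternating}, $D$ is alternating.
Suppose that it has a reducible crossing. Then some sphere meets $L$ in two points and contains the crossing arc.
This sphere meets $E$ in an annulus bounded by two meridians.
So both ends of a lift of the crossing arc are fixed by the same parabolic element, and they coincide.
We saw above that they are distinct. Hence $D$ is reduced.
By \cite[Theorem 3.16]{Gan}, a hyperbolic link with a reduced alternating diagram whose checkerboard surfaces are both totally geodesic is one of the three links.
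\end{proof}

\subsection{Knot diagrams on surfaces}
The following elementary lemma is also used in the next subsection.

\begin{Lemma}\label{polygon}
For a side $e$ of a convex ideal $n$-gon, with label $\delta$ and with corners of lengths $h,h'$ at its ends, put $t(e)=\delta/(hh')$.
\begin{enumerate}
\item $t(e)\leq1$, with equality if and only if $n=3$.
\item If $n\geq4$ and $e,e'$ are adjacent, then $t(e)+t(e')\leq1$, with equality if and only if $n=4$.
\item If all labels are $1$ and all corners have length $h$, then $h=2\cos(\pi/n)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put one vertex at $\infty$, with its horocycle at height $1$, and the others at $0=x_1<\dots<x_{n-1}=h$.
Let $e=(\infty,0)$ and $e'=(\infty,h)$.
The horocycle at $0$ has diameter $\delta$, and applying $z\mapsto-\delta/z$ shows that the corner at $0$ has length $\delta/x_2$.
Thus $t(e)=x_2/h$, and similarly $t(e')=(h-x_{n-2})/h$. This gives (1) and (2).
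In (3), the map $z\mapsto h-1/z$ takes $0,\infty$ to $\infty,h$ and respects the horocycles, so it rotates the polygon by one side.
It is therefore a rotation through $2\pi/n$, and its trace is $h$.
\end{proof}

\begin{Prop}\label{genus}
Let $D$ be a cellular diagram of a hyperbolic knot, with $c$ crossings, on a surface $F\subset S^3$ of genus $g$.
If both checkerboard surfaces are totally geodesic, then $c\leq42(g-1)$. In particular $g\geq2$.
\end{Prop}
\begin{proof}
By Theorem \ref{alternating} and its proof, $D$ is alternating, and straightening the crossing arcs turns each region into a convex ideal polygon in $B'$ or $W'$.
Each crossing $x$ has one label $\delta_x$, shared by the four polygons at $x$.
By $(*)$, every white corner runs along a line of $W'$ from a line of $B'$ to its image under a meridian.
There is only one cusp, so all white corners have the same length $b$. Likewise all black corners have the same length $a$.
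If $D$ has $f$ regions, then $2g-2=c-f$.

Suppose $D$ has a 3-gon, say a black one, and rescale so that $a=1$.
By Lemma \ref{polygon}(1), its labels are $1$, and every black region sharing a crossing with it is a 3-gon.
Since $B$ is connected, all black regions are 3-gons and all labels are $1$.
By Lemma \ref{polygon}(3), all white regions have the same number $n$ of sides.
If $n\leq6$, the graph of $D$ is that of the octahedron, the cuboctahedron or the icosidodecahedron, or it is a quotient of the trihexagonal tiling by a lattice of translations.
None of these is the projection of a knot.
So $n\geq7$ and $f\leq 2c/3+2c/7$, which gives $c\leq42(g-1)$.

Suppose $D$ has no 3-gon.
For an edge of $D$ joining crossings $x$ and $y$, Lemma \ref{polygon}(2) gives $\delta_x+\delta_y\leq a^2$, with equality exactly when the black region along that edge is a 4-gon.
The same holds for $b^2$ and the white region.
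If there were 4-gons of both colors, then $a^2$ and $b^2$ would both equal the maximum of $\delta_x+\delta_y$ over all edges.
Every neighbor of a 4-gon would be a 4-gon, and the graph of $D$ would be a quotient of the square grid by a lattice of translations.
Its horizontal and vertical lines would give different components.
Hence the regions of one color all have at least five sides, so $f\leq 2c/4+2c/5$ and $c\leq20(g-1)$.
\end{proof}

\subsection{Right-angled knots}
A right-angled decomposition of a knot complement need not come from a diagram. It still produces two embedded surfaces.

\begin{Lemma}\label{twosurfaces}
Let $K$ be a right-angled knot.
The faces of the decomposition can be colored black and white so that faces sharing an edge of a polyhedron have different colors.
The black faces form a geodesic surface $S_b$, the white faces form a geodesic surface $S_w$, and $\partial S_b$ is perpendicular to $\partial S_w$.
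\end{Lemma}
\begin{proof}
Lift the decomposition to a tiling of $\mathbb{H}^3$.
The link of a vertex of a polyhedron is a Euclidean polygon with right angles, that is, a rectangle.
So each polyhedron is 4-valent and has exactly two checkerboard colorings.
A coloring of one polyhedron extends uniquely across any face.
It returns to itself around any edge, since four polyhedra meet there.
As $\mathbb{H}^3$ is simply connected, the tiling has exactly two colorings.

On a horosphere the rectangles form a grid, in which the lines of one color are horizontal and those of the other are vertical.
The meridian acts on this grid by a translation, so it preserves the colors.
The conjugates of the meridian generate $\Gamma$, so the coloring descends to $S^3-K$.
At each edge exactly two black faces meet, at angle $\pi$, and the same is true for white. Hence $S_b$ and $S_w$ are geodesic surfaces.
\end{proof}

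We call the annuli of $\partial E-\partial S_b$ \textit{rows} and the annuli of $\partial E-\partial S_w$ \textit{columns}.
Every row meets every column.
The length of a black corner is the width of the column it crosses, and the length of a white corner is the height of the row it crosses.

\begin{Prop}\label{reduction}
If $K$ is a right-angled knot, then its complement contains a geodesic surface $S$ such that either $m(S)\geq3$ or $S$ is a disjoint union of two spanning surfaces.
\end{Prop}
\begin{proof}
Suppose that neither $S_b$ nor $S_w$ is such a surface. Put $p=m(S_w)$ and $q=m(S_b)$, so that $p,q\leq2$.

\textit{Step 1: $p$ and $q$ are nonzero.}
Suppose $p=0$.
Cap off $S_w$ with meridian disks to get a closed surface in $S^3$.
Each of its components separates $S^3$, so some complementary region $Y$ has connected boundary.
Then $\chi(Y)=\chi(\partial Y)/2\leq1$.

On the other hand, $Y\cap E$ is made of $N\geq1$ truncated polyhedra, glued along $f\geq1$ disjoint black faces.
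We obtain $Y$ from it by attaching a 2-handle along each of the $k$ columns that it contains.
Each of these columns is crossed by $q$ segments of $\partial S_b$, and these segments are exactly the corners of the $f$ black faces.
Thus $3f\leq qk\leq2k$, and
$$\chi(Y)=N-f+k\geq N+f/2>1,$$
a contradiction. The case $q=0$ is symmetric.

\textit{Step 2: both surfaces are connected, and the vertex links of any one polyhedron lie in a single row and a single column.}
The number of boundary curves of $S_b$ divides $q$, and every component of $S_b$ has boundary.
If $S_b$ were disconnected, it would therefore consist of two spanning surfaces, which we have excluded.
If there is more than one row, then there are two and $q=2$.
Since $\mu$ generates $H_1(E)$, every loop then meets $S_b$ an even number of times.
So $S_b$ separates $E$, with the two rows on different sides, and no polyhedron has vertex links in both.
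The same argument applies to $S_w$ and the columns.

\textit{Step 3: the faces.}
Choose a rectangle lying in a row of greatest height and a column of greatest width. It is a vertex link of a polyhedron $P$.
Since $P$ is 4-valent, Euler's formula shows that it has a triangular face.
Our assumptions are symmetric in the colors, so we may suppose that this face is black.
Rescale so that the greatest width of a column is $1$.
By Step 2 the three corners of the triangle have length $1$, so its labels are $1$ by Lemma \ref{polygon}(1).

Consider the black face on the other side of one of its edges, and let $a,a'\leq1$ be the lengths of its corners at the ends of that edge.
Lemma \ref{polygon}(1) gives $1\leq aa'$.
Hence $a=a'=1$ and this face is a triangle. By Step 2 its third corner also has length $1$.
Since $S_b$ is connected, every black face is a triangle whose corner lengths and labels are all $1$.
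So every column has width $1$, and every edge of the decomposition has label $1$.
By Step 2, all corners of a given white face have the same length.
By Lemma \ref{polygon}(3), the height of each row is of the form $2\cos(\pi/n)$. In particular it is a totally real algebraic integer.

\textit{Step 4: reduction modulo a prime.}
Call $g\in\mathrm{PSL}_2(\mathbb{C})$ a \textit{frame} if it takes the geodesic $(\infty,0)$ to an edge of the tiling, the plane over $\mathbb{R}$ to a plane of $S_b$, and the horosphere of height $1$ to the rescaled horosphere at $g(\infty)$.
Choose coordinates in which the identity is a frame. Then every element of $\Gamma$ is a frame.

Each oriented edge carries two frames, which differ by right multiplication by $z\mapsto-z$.
Since all labels are $1$, right multiplication by $z\mapsto-1/z$ gives a frame for the reversed edge.
We pass to the next edge with the same initial vertex in a black face by $z\mapsto z\pm1$, and in a white face by $z\mapsto z\pm ih$, where $h$ is the height of a row.
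Any two frames are joined by a sequence of these moves.
Therefore $\Gamma\subset\mathrm{PSL}_2(\mathcal{O})$, where $\mathcal{O}$ is the ring of all algebraic integers.

The meridian fixing $\infty$ is $z\mapsto z+\tau$ with $\tau=\pm p\pm iH$, where $H>0$ is a sum of $q$ heights of rows.
As $H$ is totally real and $p\geq1$, every Galois conjugate of $\tau\bar\tau=p^2+H^2$ is a real number greater than $1$.
So $\tau$ is not a unit, and it lies in a maximal ideal $\mathfrak{p}$ of $\mathcal{O}$.
The reduction $\Gamma\to\mathrm{PSL}_2(\mathcal{O}/\mathfrak{p})$ kills the meridian, and hence it is trivial.
But $K$ has one cusp, so some element of $\Gamma$ takes $\infty$ to $0$.
Its upper left entry is $0$, so its reduction is not trivial. This is a contradiction.
\end{proof}

\subsection{Toroidally alternating knots}
We now exclude the surfaces of Proposition \ref{reduction} by intersecting them with other surfaces.
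In this subsection \textit{incompressible} and \textit{boundary incompressible} refer to embedded disks. We do not assume $\pi_1$-injectivity.

\begin{Lemma}\label{count}
Let $S$ be a geodesic surface with nonempty boundary in a hyperbolic knot exterior $E$.
Put $\kappa=4$ if $S$ is a disjoint union of two spanning surfaces, and $\kappa=6$ otherwise.
Let $\Sigma\subset E$ be a connected, incompressible and boundary incompressible surface with $\chi(\Sigma)<0$, whose boundary is one essential curve of $\partial E$.
Let $n$ be the geometric intersection number of $\partial S$ and $\partial\Sigma$.
Then $n\leq\kappa|\chi(\Sigma)|$.
If equality holds, the directions of $\partial\Sigma$ and $\partial S$ on the flat torus $\partial E$ are perpendicular.
\end{Lemma}
\begin{proof}
We may assume $n>0$.
Isotope $\Sigma$ so that $\partial\Sigma$ is straight and $\Sigma$ is transverse to $S$, with as few closed curves of intersection as possible.
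No such curve bounds a disk in $S$, by the usual innermost disk argument, as $\Sigma$ is incompressible and $E$ is irreducible.
Since $S$ is $\pi_1$-injective, no such curve bounds a disk in $\Sigma$ either.

There are $n/2$ arcs of intersection.
None of them cuts a disk off $\Sigma$. Indeed, a lift of that disk would meet a horosphere in a straight segment transverse to the lines of $S$, with both endpoints on the same line.
Hence none cuts a disk off $S$, since an outermost such disk would be a boundary compression of $\Sigma$.
So every lifted arc joins two distinct horospheres.

Cut $\Sigma$ along the arcs.
Consider a piece which is a disk, bounded by $k$ arcs and $k$ segments of $\partial\Sigma$, and lift it to $\mathbb{H}^3$.
Its arcs lie in planes $\Pi_1,\dots,\Pi_k$ of $S$, and its interior misses all planes of $S$.
Consecutive planes $\Pi_j$ and $\Pi_{j+1}$ are distinct and tangent at a cusp point $v_j$, and $v_{j-1}\neq v_j$.
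Two distinct planes of $S$ cannot share two ideal points, so $k\geq3$.
If $\kappa=4$, the arcs lie alternately in the two components of $S$, so $k\geq4$.
There are $n$ segments in all, and the pieces other than disks have $\chi\leq0$. Hence
$$\chi(\Sigma)\leq\frac n3-\frac n2\quad\text{if }\kappa=6,\qquad\chi(\Sigma)\leq\frac n4-\frac n2\quad\text{if }\kappa=4.$$
This is the inequality.

Suppose equality holds. Then every segment lies on a disk, with $k=3$ if $\kappa=6$ and $k=4$ if $\kappa=4$.
We claim that the points $v_j$ of such a disk are ideal points of one plane $\Pi$.
This is clear for $k=3$.
For $k=4$, put $v_4=\infty$.
Then $\Pi_4$ and $\Pi_1$ are bounded by parallel lines, and $\Pi_2$ and $\Pi_3$ by circles between these lines which are externally tangent at $v_2$.
The homothety with center $v_2$ taking the first circle to the second takes $v_1$ to $v_3$. So $v_1,v_2,v_3$ are collinear, as claimed.

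Move $v_j$ to $\infty$ by an orientation preserving isometry, so that its horosphere has height $1$ and the lines of $S$ are parallel to $\mathbb{R}$.
To the segment at $v_j$ assign the complex number $u_j=\pm(v_{j+1}-v_{j-1})$, with the sign chosen so that $\im u_j>0$.
This does not depend on the choices made.
The number $\im u_j$ is the height of the annulus of $\partial E-\partial S$ containing the segment.
The ratio $\re u_j/\im u_j$ is the cotangent of the angle from the lines of $S$ to the line of $\Pi$.
At $v_{j-1}$ and $v_j$ these ratios are negatives of each other, because they measure the angle from $\Pi_j$ to $\Pi$ as seen from the two ends of the geodesic $\Pi_j\cap\Pi$.

If $k=3$, it follows that every $\re u_j$ is zero.
If $k=4$, then $S$ consists of two spanning surfaces, so it separates $E$ with the two annuli of $\partial E-\partial S$ on different sides.
The four numbers $\im u_j$ are then equal, and $\sum_j\re u_j=0$.
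In both cases, the sum of the numbers $u$ over all $n$ segments is purely imaginary.

Finally, lift $\partial\Sigma$ to a line on the horosphere at $\infty$, oriented so that its imaginary part increases.
Let $z_0,z_1,\dots\in\mathbb{C}$ be the cusp points at the far ends of the successive lifted arcs that start on this line.
The numbers assigned to the $n$ segments are $z_1-z_0,\dots,z_n-z_{n-1}$.
Their sum $z_n-z_0$ is the translation corresponding to $\partial\Sigma$.
So $\partial\Sigma$ is perpendicular to $\partial S$.
\end{proof}

\begin{Th}\label{notright}
Let $K$ be a hyperbolic knot with spanning surfaces $\Sigma_1,\Sigma_2$ such that
\begin{equation}\label{defect}
\chi(\Sigma_1)+\chi(\Sigma_2)+\tfrac12|s(\Sigma_1)-s(\Sigma_2)|\geq0.
\end{equation}
Then $K$ is not right-angled.
\end{Th}
\begin{proof}
We first pass to surfaces to which Lemma \ref{count} applies; compare \cite{KPSR}.
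Call a connected, properly embedded surface in $E$ \textit{admissible} if it has one boundary curve, of class $r\mu+k\lambda$ with $k$ odd.
Since $K$ is hyperbolic, no disk or M\"obius band is admissible, so admissible surfaces have $\chi<0$.
Among all pairs of admissible surfaces satisfying \eqref{defect}, choose one with $\chi(\Sigma_1)+\chi(\Sigma_2)$ as large as possible.

Each $\Sigma_i$ is incompressible. Otherwise, compressing it and discarding any closed component would increase $\chi$ without changing the slope.

Suppose $\Sigma_i$ has a boundary compression.
The disk meets the annulus $\partial E-\partial\Sigma_i$ in an arc, which is essential in the annulus because $\Sigma_i$ is incompressible.
So the compressed surface has one boundary curve, of class $\pm(2\nu-[\partial\Sigma_i])$, where $\nu$ is a curve meeting $\partial\Sigma_i$ once.
It is therefore admissible.
If the old and new boundaries are $r\mu+k\lambda$ and $r'\mu+k'\lambda$, then $|rk'-r'k|=2$, and the slope changes by $2/|kk'|\leq2$.
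The Euler characteristic increases by $1$, so \eqref{defect} still holds. This contradicts our choice.
Thus Lemma \ref{count} applies to $\Sigma_1$ and $\Sigma_2$.

Now suppose $K$ is right-angled, and let $S$ be given by Proposition \ref{reduction}. Put $m=m(S)$.
In either case of that proposition, $\kappa\leq2m$.
Orient the curves of $\partial S$ in parallel, so that their total class is $\rho\mu+m\lambda$.
If $\partial\Sigma_i$ has class $r_i\mu+k_i\lambda$ and slope $s_i$, its intersection number with $\partial S$ is
$$n_i=|r_im-k_i\rho|\geq m\,|s_i-\rho/m|.$$
By Lemma \ref{count} and \eqref{defect},
$$m|s_1-s_2|\leq n_1+n_2\leq\kappa\bigl(|\chi(\Sigma_1)|+|\chi(\Sigma_2)|\bigr)\leq\frac{\kappa}{2}|s_1-s_2|\leq m|s_1-s_2|.$$
So equality holds in Lemma \ref{count} for both surfaces.
Both boundary curves are then perpendicular to $\partial S$, and $s_1=s_2$.
Since $\chi(\Sigma_i)<0$, this contradicts \eqref{defect}.
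\end{proof}

\begin{Cor}\label{classes}
A hyperbolic knot with a cellular alternating diagram on a sphere or a torus in $S^3$ is not right-angled.
In particular, a right-angled knot cannot be alternating, toroidally alternating, almost alternating, Montesinos, or of Turaev genus one.
\end{Cor}
\begin{proof}
By \eqref{howie}, the checkerboard surfaces satisfy \eqref{defect}.
Almost alternating knots and knots of Turaev genus one are toroidally alternating \cite{A94,Kim}, and Montesinos knots are alternating or almost alternating \cite{AK}.
\end{proof}

\begin{Rem}
The conjecture of Champanerkar, Kofman and Purcell remains open for general knots.
When $S_b$ or $S_w$ has three or more boundary curves, one polyhedron may have vertices in several rows or columns, and Steps 2 and 3 of Proposition \ref{reduction} no longer apply.
\end{Rem}

\subsection{Weaves on the Heegaard torus}
Let $p,q\geq0$ be integers such that $p+q$ is even and at least $6$.
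Let $\Lambda\subset\mathbb{Z}^2$ be the lattice spanned by $w=(p,q)$ and $w'=(-q,p)$.
Embed $F=\mathbb{R}^2/\Lambda$ in $S^3$ as a Heegaard torus, so that $w$ bounds a disk in $V_+$ and $w'$ bounds a disk in $V_-$.
Turn the square grid into an alternating diagram $D_{p,q}$ on $F$ by letting the horizontal strand pass over at $(j,k)$ exactly when $j+k$ is even.
The resulting link $L_{p,q}\subset S^3$ has $2\gcd(p,q)$ components.

In the thickened torus, the complement of the square weave is built from regular ideal octahedra \cite{CKPbi}.
We deform this structure in the manner of Thurston's hyperbolic Dehn filling \cite[Chapter 4]{Thurston}.
The circle patterns that appear are spiral patterns with square grid combinatorics, as in \cite{Schramm}.

\begin{Th}\label{weave}
The link $L_{p,q}$ is hyperbolic, and both checkerboard surfaces of $D_{p,q}$ are totally geodesic in $S^3-L_{p,q}$.
\end{Th}
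\begin{proof}
Let $\gd(s)=\arctan(\sinh s)$. This is an odd increasing bijection from $\mathbb{R}$ to $(-\pi/2,\pi/2)$, and $\tan(\pi/4+\gd(s)/2)=e^s$.
Since $p+q>4$, there is $s>0$ with $p\gd(ps)+q\gd(qs)=2\pi$. Put
$$\xi=\gd(qs),\qquad\eta=-\gd(ps),\qquad u=qs-i\eta,\qquad v=-ps+i\xi.$$
Then $pu+qv=2\pi i$ and $\re(-qu+pv)\neq0$.

Let $Q\subset\mathbb{C}$ be a quadrilateral inscribed in a circle, whose right, top, left and bottom sides, in counterclockwise order, subtend central angles
$$\pi/2+\xi,\qquad\pi/2+\eta,\qquad\pi/2-\xi,\qquad\pi/2-\eta.$$
The right side is $e^{qs}$ times as long as the left side, and the outer normal turns by $\pi+\eta$ from the right side to the left side.
So the similarity that glues the left side to the right side has derivative $e^u$.
In the same way, the one that glues the bottom to the top has derivative $e^v$.
They commute, since both of their products take the bottom left vertex to the top right vertex.
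After a translation they are $z\mapsto e^uz$ and $z\mapsto e^vz$.

These gluings define a similarity structure on a torus. Its developing map is a universal covering of $\mathbb{C}-\{0\}$ \cite[Chapters 3 and 4]{Thurston}.
A side of $Q$ subtends an angle less than $\pi$ at $0$, so the two generators change $\log z$ by exactly $u$ and $v$.
Since $pu+qv=2\pi i$, the images of $Q$ tile $\mathbb{C}-\{0\}$ in the pattern of the square grid on $\mathbb{R}^2/\mathbb{Z}w$.

Over each tile take the ideal pyramid in $\mathbb{H}^3$ spanned by its vertices and $\infty$.
The dihedral angle of a pyramid along an edge of its base is half of the corresponding central angle.
So the two pyramids along any such edge have total angle $\pi/2$.
Take the union of all the pyramids and the geodesic $(0,\infty)$, and divide by $z\mapsto e^{-qu+pv}z$.
The result is a solid torus in which $w$ bounds a disk, and whose boundary is the grid on $F$ with the vertices removed.
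This gives $V_+$ a hyperbolic structure with ideal quadrilateral faces and right dihedral angles, on which the translations $\mathbb{Z}^2$ act by isometries.

Choose small horospheres at the vertices, invariant under $\mathbb{Z}^2$.
All horizontal edges have one label $\delta$, and all vertical edges have one label $\delta'$.
Each vertex link is a rectangle, so opposite corners at a vertex have equal lengths.
Hence, reading counterclockwise from its bottom left corner, every face has the same sequence
$$a,\ \delta,\ a',\ \delta',\ a,\ \delta,\ a',\ \delta'$$
of corner lengths and labels.

The quarter turn of $\mathbb{R}^2$ preserves the grid and $\Lambda$, and it takes $w$ to $w'$.
So it extends to a homeomorphism $V_+\to V_-$, which we use to give $V_-$ a hyperbolic structure and horospheres.
On a face of $V_-$, the sequence above is shifted by one side.
Shifts by one side in the two directions give the same sequence.
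Therefore every face pairing of Section \ref{decomposition} is realized by an isometry that respects the horocycles.

The angles around each crossing arc add up to $2\pi$.
Since the horospheres match, there is no shearing along the crossing arcs and the cusps are complete.
We obtain a complete hyperbolic structure of finite volume on $S^3-L_{p,q}$.
Along each crossing arc the two faces of either color meet at angle $\pi$, so both checkerboard surfaces are totally geodesic.
\end{proof}

\begin{Rem}
The link $L_{p,0}$ has $2p$ components, so Theorem \ref{weave} gives infinitely many links.
The link $L_{5,1}$ has two components, so Proposition \ref{genus} does not extend to links of two components.
\end{Rem}

\end{document}
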